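\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[a4paper,margin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Ergodicity of Hamiltonian Monte Carlo]{Ergodicity of Hamiltonian Monte Carlo for Almost Every Step Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Hamiltonian Monte Carlo with a fixed step size and a fixed number of steps. Resonances can prevent this algorithm from converging, and existing convergence theorems need short trajectories or special tails of the target. We prove that for every positive $C^2$ probability density on $\R^d$, almost every step size and every number of steps, the algorithm converges in total variation from almost every starting point. For real analytic densities at most countably many step sizes are excluded, and convergence holds from every starting point. No growth, convexity or Lipschitz condition is imposed. The proof shows that the chain is a $T$-chain away from the points at which lines of momenta are focused, and it controls these points through the action of the trajectories.
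\end{abstract}

\maketitle

\section{Introduction}

Hamiltonian Monte Carlo (HMC) is one of the standard ways to sample from a density proportional to $e^{-U}$ on $\R^d$. It comes from lattice field theory \cite{duane} and is widely used in Bayesian statistics and molecular simulation \cite{neal}. In each iteration a Gaussian momentum is drawn, Hamilton's equations are integrated for $L$ steps of size $h$, and the end point is accepted or rejected. The target is invariant for all $h$ and $L$. However, if the length of the trajectory is in resonance with the target, then the chain can stay forever in one part of the space. The usual remedy is to randomize this length in every iteration \cite{mackenzie,neal,randomized,livingstone}. For the original algorithm, with $h$ and $L$ fixed, a basic question has to our knowledge remained open. Is the failure exceptional for every target, or can it occur for a whole range of step sizes?

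The known answers cover particular classes of potentials. Canc\`es, Legoll and Stoltz \cite{cances} used the least action principle to prove irreducibility when $U$ is bounded above, as on a torus. Durmus, Moulines and Saksman \cite{dms} proved it on $\R^d$ for a globally Lipschitz $\nabla U$, provided that $\nabla U$ grows sublinearly or the trajectory is short. Durmus, Gruffaz, Kailas, Saksman and Vihola \cite{dgksv} removed the bound on the length for perturbations of Gaussian targets. Coupling methods, such as \cite{bez}, also work with Lipschitz gradients and short trajectories. These results leave out long trajectories for general strongly log-concave targets, as well as potentials that grow faster than quadratically in some directions.

We show that the failure is exceptional for every potential of class $C^2$. Our starting point is the treatment of seasonal models by Klimasara and Tyran-Kami\'nska \cite{ktk}. Their process also contains jumps at deterministic times, scheduled by a clock, and a single jump does not spread it in all directions. They concatenate several jumps until the resulting map has full rank, deduce that they have a $T$-process, and obtain convergence of time averages from this local property and a Lyapunov condition. We follow the same plan, with one HMC trajectory in the role of a season. In \cite{ktk} the rank is found by an explicit computation. For an arbitrary potential this is not possible, and the rank can in fact drop. The new step is to show that the step sizes for which it drops are critical values of countably many functions.

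In Section~\ref{s:basic} we describe the leapfrog algorithm and give three examples of resonance. Section~\ref{s:schemes} extends the setting to other integrators and to the exact flow. In Section~\ref{s:main} we define resonant points and state the main result (Theorem~\ref{th:main}), together with sharp growth conditions that exclude resonances for a given step size (Corollary~\ref{cor}). In Section~\ref{s:chains} we state that resonant points are rare (Theorem~\ref{th:rare}) and prove that this makes the chain ergodic (Theorem~\ref{th:erg}). These two theorems imply Theorem~\ref{th:main}. The proof of Theorem~\ref{th:rare} is given in Section~\ref{s:proof}, and the last section discusses what remains open.

\section{The basic algorithm with trajectories of fixed length}\label{s:basic}

Throughout the paper $U\in C^2(\R^d)$ and $e^{-U}$ is integrable. We write $\pi$ for the probability measure with density proportional to $e^{-U}$, $\gamma$ for the standard Gaussian measure and $m$ for the Lebesgue measure on $\R^d$. The Hamiltonian is
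\[
H(x,p)=U(x)+\tfrac12|p|^2 .
\]
A general constant mass matrix is reduced to this case by a linear change of variables.

Given a position $x$ and a momentum $p$, the leapfrog integrator with step size $h>0$ produces the positions
\begin{equation}\label{e:leap}
q_0=x,\qquad q_1=x+hp-\tfrac{h^2}{2}\nabla U(x),\qquad q_{k+1}+q_{k-1}=2q_k-h^2\nabla U(q_k).
\end{equation}
The algorithm draws $p$ from $\gamma$ and then either moves to $q_L$ or stays at $x$. For $L=1$ the law of the proposal has a positive density. For $L\ge2$ this need not be so, even if $d=1$ and $U$ is analytic and strongly convex.

\begin{example}\label{ex:gauss}
Let $U(x)=\omega^2x^2/2$ and $h^2\omega^2=2-2\cos(\pi j/L)$ with $j\in\{1,\dots,L-1\}$. Then $q_k$ is a linear combination of $\cos(\pi jk/L)$ and $\sin(\pi jk/L)$. Hence $q_L=(-1)^jx$ for every $p$, and the chain preserves $|x|$. This is the classical resonance, see \cite{neal}.
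\end{example}

\begin{example}\label{ex:lyness}
Let $U'(x)=2x-\ln(1+e^x)$, so that $1<U''<2$, and take $h=1$, $L=5$. The numbers $z_k=e^{q_k}$ satisfy $z_{k+1}z_{k-1}=1+z_k$. All positive solutions of this recurrence have period five \cite{lyness}. Thus $q_5=x$ and the chain never moves.
\end{example}

\begin{example}\label{ex:wall}
Let $\psi(w)=(\sqrt{1+w^2}-1)/2$. The curve $x+y=\psi(x-y)$ is the graph of a decreasing analytic involution $y=g(x)$, whose slope tends to $-1/3$ at $+\infty$ and to $-3$ at $-\infty$. Let $U'(x)=2x-g(x)$, $h=1$ and $L=3$. With $z=g(q_1)$, which runs over $\R$ together with $p$, we obtain
\[
q_3=g(z-x)-g(z).
\]
For $x\ne0$ this is a nonconstant analytic function of $p$, so the proposal has a density. Nevertheless $q_3$ always has the sign of $x$, and the chain never crosses the origin.
\end{example}

The last example shows that it is not enough to verify a rank condition at almost every point. The points where it fails must not separate the space.

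\section{Algorithms featuring other integrators}\label{s:schemes}

Our argument is not specific to the leapfrog integrator. By a \emph{scheme} we mean a family of maps $\Phi_h\colon\R^{2d}\to\R^{2d}$, $h>0$, of one of the two types below. We write
\[
\Phi_h(x,p)=\big(Q(x,p,h),R(x,p,h)\big)
\]
and omit $h$ when it is fixed.

A \emph{splitting scheme} (see \cite{acta}) is given by numbers $a_1,\dots,a_n>0$ and $b_0,\dots,b_n\in\R$ with $a_k=a_{n+1-k}$ and $b_k=b_{n-k}$. Starting from $q_0=x$ and $v_0=p$ we put
\[
v_{k+1}=v_k-b_kh\nabla U(q_k)\quad(0\le k\le n),\qquad q_k=q_{k-1}+a_khv_k\quad(1\le k\le n),
\]
and we set $Q=q_n$, $R=v_{n+1}$. The leapfrog scheme \eqref{e:leap} corresponds to $n=L$, $a_k=1$, $b_0=b_L=1/2$ and $b_k=1$ otherwise.

In the \emph{exact scheme}, $\Phi_h$ is the Hamiltonian flow of $H$ at time $h$. In this case we also assume that $U$ is bounded below, so that the flow is complete.

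Parts (i) and (ii) of the next lemma are standard facts of continuous and discrete mechanics \cite{marsden}. Part (iii) is what we shall use to control resonances.

\begin{lemma}\label{l:action}
Every scheme has the following properties.
\begin{enumerate}[(i)]
\item The map $\Phi_h$ is symplectic and $\Phi_h^{-1}=J\Phi_hJ$, where $J(x,p)=(x,-p)$.
\item There are real functions $S$ and $E$ of $(x,p,h)$ such that
\begin{equation}\label{e:dS}
dS=R\cdot dQ-p\cdot dx-E\,dh .
\end{equation}
The functions $Q,R,S$ are of class $C^r$ if $U\in C^{r+1}$, $r\geq 1$, and they are analytic if $U$ is analytic.
\item Fix $x$, $h$ and $\xi\ne0$. If $Q(x,s\xi,h)$ does not depend on $s\in\R$, then neither does $S(x,s\xi,h)$, and there are $c,C>0$ with
\begin{equation}\label{e:coercive}
E(x,s\xi,h)\ge c\big(s^2+|R(x,s\xi,h)|^2\big)-C,\qquad s\in\R .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
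A splitting scheme is a composition of the flows of the Hamiltonians $U(x)$ and $|p|^2/2$. These flows and the flow of $H$ are symplectic and are reversed by $J$. Together with the symmetry of the coefficients this gives (i).

For a splitting scheme let
\[
\mathcal K=\frac12\sum_{k=1}^na_k|v_k|^2,\qquad \mathcal U=\sum_{k=0}^nb_kU(q_k),\qquad S=h(\mathcal K-\mathcal U),\qquad E=\mathcal K+\mathcal U .
\]
Then
\begin{equation}\label{e:S}
S=\sum_{k=1}^n\frac{|q_k-q_{k-1}|^2}{2a_kh}-h\sum_{k=0}^nb_kU(q_k).
\end{equation}
Regard the right-hand side as a function of $(q_0,\dots,q_n,h)$. On a trajectory of the scheme its derivative in $q_k$, $0<k<n$, is $v_k-v_{k+1}-b_kh\nabla U(q_k)=0$. Its derivatives in $q_0$, $q_n$ and $h$ are $-p$, $R$ and $-E$. This proves \eqref{e:dS}. For the exact scheme we take
\[
S=\int_0^h\big(\tfrac12|p(t)|^2-U(q(t))\big)\,dt,\qquad E=H(x,p),
\]
where $(q(t),p(t))=\Phi_t(x,p)$, and \eqref{e:dS} is the formula for the first variation of the action. The regularity follows from the definitions and from the dependence of a flow on its initial data.

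In (iii) the function $S$ is constant along the line by \eqref{e:dS}. For a splitting scheme we have
\[
E=2\mathcal K-S/h\ge\tfrac12\big(a_1|v_1|^2+a_n|v_n|^2\big)-S/h .
\]
The vectors $v_1-s\xi$ and $v_n-R$ do not depend on $s$, because both end points are fixed. This gives \eqref{e:coercive}. For the exact scheme \eqref{e:coercive} follows from $2E=H(x,s\xi)+H(Q,R)$.
\end{proof}

\section{Markov chains and resonances}\label{s:main}

An iteration of HMC is a season in the sense of \cite{ktk}. The position and the momentum move deterministically, a clock records how much of the trajectory has been completed, and a random jump takes place when the clock reaches its final value. The positions at these moments form a Markov chain $(X_n)$ with the kernel
\begin{equation}\label{e:P}
P(x,B)=\int_{\R^d}\Big[\alpha(x,p)\one_B\big(Q(x,p)\big)+\big(1-\alpha(x,p)\big)\one_B(x)\Big]\gamma(dp),
\end{equation}
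where $\alpha=\min\{1,\exp(H-H\circ\Phi_h)\}$. The function $\alpha$ is continuous and strictly positive. The measure $\pi$ is invariant, since $J\Phi_h$ is an involution that preserves volume \cite{neal,acta}. Let $\PP_x$ be the law of the chain with $X_0=x$. We say that the chain is \emph{ergodic at $x$} if
\begin{equation}\label{e:tv}
\lim_{n\to\infty}\|P^n(x,\cdot)-\pi\|_{TV}=0
\end{equation}
and, for every $\pi$-integrable $f\colon\R^d\to\R$,
\begin{equation}\label{e:lln}
\PP_x\Big(\lim_{n\to\infty}\frac1n\sum_{k=0}^{n-1}f(X_k)=\int f\,d\pi\Big)=1 .
\end{equation}

The directions of the momentum that have no influence on the proposal form the linear space
\[
N(x,h)=\bigcap_{p\in\R^d}\ker\partial_pQ(x,p,h).
\]
Thus $\xi\in N(x,h)$ if and only if $Q(x,p+s\xi,h)=Q(x,p,h)$ for all $p\in\R^d$ and $s\in\R$. We call
\[
Z_h=\{x\in\R^d: N(x,h)\ne\{0\}\}
\]
the set of \emph{resonant points}. It is closed, because $Q$ is continuous and the unit sphere is compact. We have $Z_h=\R$ in Examples~\ref{ex:gauss} and~\ref{ex:lyness}, and $Z_h=\{0\}$ in Example~\ref{ex:wall}.

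One part of the main theorem refers to the following Foster--Lyapunov condition.
\begin{enumerate}
\item[(V)] There are a locally bounded measurable $V\colon\R^d\to[0,\infty)$, a compact set $C$ and a constant $b$ such that $PV\le V-1+b\one_C$.
\end{enumerate}
The terminology for Markov chains is recalled in the next section.

\begin{theorem}\label{th:main}
Fix a scheme and let $U\in C^2(\R^d)$, with $e^{-U}$ integrable.
\begin{enumerate}[(a)]
\item For almost every $h>0$ the chain is ergodic at $\pi$-almost every point.
\item If $U\in C^{d+1}$, then for almost every $h>0$ the chain is an $m$-irreducible aperiodic $T$-chain and all compact sets are small. If (V) holds for such an $h$, then the chain is ergodic at every point.
\item If $U$ is real analytic, then for all but countably many $h>0$ the chain is ergodic at every point. If in addition we have a splitting scheme and $U$ is definable in an o-minimal expansion of the real field, then only finitely many $h$ are excluded.
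\end{enumerate}
\end{theorem}

Taking the union over $L$, we see that for the leapfrog scheme one null set of step sizes, countable in case (c), serves all numbers of steps.

\begin{remark}
The real field with the exponential function is o-minimal \cite{wilkie}. Hence the last statement in (c) applies to every $U$ that is built by finitely many operations from polynomials, exponentials, logarithms of positive functions and quotients with nonvanishing denominators. This includes logistic and Student regression with Gaussian priors, and finite mixtures of Gaussian densities.
\end{remark}

The same method gives conditions for a prescribed step size. They involve only the growth of $U$ and no bound on its derivatives.

\begin{corollary}\label{cor}
Consider the leapfrog scheme with $L\ge2$ steps and suppose that
\begin{equation}\label{e:growth}
\limsup_{|x|\to\infty}\frac{h^2U(x)}{|x|^2}<1-\cos\frac\pi L
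\qquad\text{or}\qquad
\liminf_{|x|\to\infty}\frac{h^2U(x)}{|x|^2}>1+\cos\frac\pi L .
\end{equation}
Then $Z_h=\emptyset$. The chain is ergodic at $\pi$-almost every point, and at every point if $U$ is analytic or (V) holds.
\end{corollary}

\begin{proof}
Suppose that $0\ne\xi\in N(x,h)$ and take $p=s\xi$. The end points $q_0,q_L$ and the action \eqref{e:S} do not depend on $s$, by Lemma~\ref{l:action}. Thus
\begin{equation}\label{e:balance}
\sum_{k=1}^L|q_k-q_{k-1}|^2=2h^2\sum_{k=1}^{L-1}U(q_k)+\text{const}.
\end{equation}
Let $\rho^2=\sum_{k=1}^{L-1}|q_k|^2$. By \eqref{e:leap} we have $\rho\to\infty$ as $s\to\infty$. The Dirichlet second difference on $L-1$ points has the eigenvalues $2-2\cos(\pi j/L)$, $1\le j\le L-1$. Hence, up to $O(\rho)$, the left-hand side of \eqref{e:balance} lies between $2(1-\cos\frac\pi L)\rho^2$ and $2(1+\cos\frac\pi L)\rho^2$. Either condition in \eqref{e:growth} now gives a contradiction. The remaining assertions follow from Theorem~\ref{th:erg} below.
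\end{proof}

Example~\ref{ex:gauss} with $j=1$ and $j=L-1$ shows that both constants in \eqref{e:growth} are sharp. The first one may be compared with the condition on the Lipschitz constant of $\nabla U$ in \cite{dgksv}. If $U(x)/|x|^2\to\infty$, as in the lattice $\phi^4$ model, then the corollary applies to all $h$ and $L$.

\section{Ergodic \texorpdfstring{$T$}{T}-chains}\label{s:chains}

We use the language of \cite{meyn}. A set $K$ is \emph{small} if $P^n(x,\cdot)\ge\nu$ for all $x\in K$, with some $n$ and some nonzero measure $\nu$. The chain is \emph{$m$-irreducible} if every set of positive Lebesgue measure is reached from every point with positive probability. Such a chain is \emph{aperiodic} if there are no nonempty disjoint sets $B_0,\dots,B_{\kappa-1}$, $\kappa\ge2$, with $P(x,B_{i+1\bmod\kappa})=1$ for $x\in B_i$. The chain is a \emph{$T$-chain} if some mixture of the powers of $P$ dominates a kernel $T$ such that $T(\cdot,B)$ is lower semicontinuous for every Borel set $B$ and $T(x,\R^d)>0$ for every $x$.

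We need two classical results on irreducible aperiodic chains. First, if $\pi$ is invariant and equivalent to $m$, then \eqref{e:tv} holds for $\pi$-almost every $x$ \cite[Theorem 1]{tierney}. Second, if compact sets are small and (V) holds, then there is a unique invariant probability measure, and $P^n(x,\cdot)$ converges to it in total variation for every $x$ \cite[Theorems 11.3.4 and 13.3.3]{meyn}.

Let $\Hm^k$ denote the $k$-dimensional Hausdorff measure. In particular, $\Hm^0$ is the counting measure.

\begin{theorem}\label{th:rare}
Fix a scheme.
\begin{enumerate}[(a)]
\item We have $\Hm^{d-1}(Z_h)=0$ for almost every $h>0$.
\item If $U\in C^{d+1}$, then $Z_h=\emptyset$ for almost every $h>0$.
\item If $U$ is analytic, then $Z_h=\emptyset$ for all but countably many $h>0$. For a splitting scheme and an analytic $U$ that is definable in an o-minimal expansion of the real field, this holds for all but finitely many $h$.
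\end{enumerate}
\end{theorem}

The proof is postponed to Section~\ref{s:proof}. Theorem~\ref{th:main} follows by combining Theorem~\ref{th:rare} with the next result.

\begin{theorem}\label{th:erg}
Fix a scheme and $h>0$.
\begin{enumerate}[(a)]
\item If $\Hm^{d-1}(Z_h)=0$, then the chain is ergodic at $\pi$-almost every point.
\item If $Z_h=\emptyset$, then the chain is an $m$-irreducible aperiodic $T$-chain and all compact sets are small. If moreover (V) holds or $U$ is analytic, then the chain is ergodic at every point.
\end{enumerate}
\end{theorem}

We start with the rank condition. Let $G(y,w)$ be the position reached from $y$ after $2d$ accepted proposals with momenta $w=(w_1,\dots,w_{2d})\in(\R^d)^{2d}$. The map $G$ is of class $C^1$. The passage from full rank to a lower bound in the next lemma is the one used in \cite{ktk}, and it goes back to \cite[Lemma 6.3]{benaim}.

\begin{lemma}\label{l:local}
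Let $x\notin Z_h$. There is a point $w^0$ such that $G(x,w^0)=x$ and $\partial_wG(x,w^0)$ has rank $d$. Consequently, there are an open ball $D$ centered at $x$ and a constant $c>0$ with
\begin{equation}\label{e:local}
P^{2d}(y,B)\ge c\,\one_D(y)\,m(B\cap D)
\end{equation}
for all $y\in\R^d$ and all Borel sets $B$.
\end{lemma}

\begin{proof}
Put $A(p)=\partial_pQ(x,p)$. Since $N(x,h)=\{0\}$, we can choose $p_1,\dots,p_d$ with $\bigcap_i\ker A(p_i)=\{0\}$. Consider the pair of moves that goes out with momentum $p$ and comes back with the reversed final momentum changed by $u$, that is,
\[
F_p(y,u)=Q\big(Q(y,p),\,u-R(y,p)\big).
\]
By Lemma~\ref{l:action}(i) we have $F_p(y,0)=y$ for every $y$. Write the symplectic matrix $D\Phi_h(x,p)$ in blocks. The formula for its inverse and the identity $\Phi_h=J\Phi_h^{-1}J$ give
\[
D\Phi_h(x,p)=\begin{pmatrix}A_1&A(p)\\A_2&A_3\end{pmatrix},\qquad
D\Phi_h\big(J\Phi_h(x,p)\big)=\begin{pmatrix}A_3^\top&A(p)^\top\\A_2^\top&A_1^\top\end{pmatrix}.
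\]
Hence $\partial_uF_p(x,0)=A(p)^\top$.

Now apply $F_{p_1}(\cdot,u_1),\dots,F_{p_d}(\cdot,u_d)$ in turn, starting from $x$. The final point has the form $G(x,w(u))$, where $w$ is a $C^1$ function of $u=(u_1,\dots,u_d)$. At $u=0$ it equals $x$. Since each $F_{p_i}(\cdot,0)$ is the identity, its derivative at $u=0$ is the matrix
\[
\big(A(p_1)^\top\ \cdots\ A(p_d)^\top\big).
\]
The range of this matrix is the orthogonal complement of $\bigcap_i\ker A(p_i)$, which is $\R^d$. By the chain rule the first assertion holds with $w^0=w(0)$.

Keeping only the event that all $2d$ proposals are accepted, we obtain from \eqref{e:P}
\[
P^{2d}(y,B)\ge\int\one_B\big(G(y,w)\big)\varrho(y,w)\,dw
\]
with a continuous, strictly positive function $\varrho$. Split the coordinates as $w=(w',w'')$, where $w'\in\R^d$ and $\partial_{w'}G(x,w^0)$ is invertible. The map
\[
(y,w)\mapsto\big(y,G(y,w),w''\big)
\]
is a diffeomorphism of a bounded neighborhood of $(x,w^0)$ onto an open set. This set contains a product $D\times D\times D''$ of open balls, with $D$ centered at $x$. On the neighborhood, $\varrho$ is bounded away from zero and $|\det\partial_{w'}G|$ is bounded above. A change of variables gives \eqref{e:local}.
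\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:erg}]
Let $\Hm^{d-1}(Z_h)=0$ and $O=\R^d\setminus Z_h$. The set $O$ is open and has full Lebesgue measure. It is also connected. For $d=1$ we have $O=\R$. For $d\ge2$ take distinct $y,y'\in O$. The projection of $Z_h$ along $y'-y$ is a null subset of a hyperplane, so there are arbitrarily small translates of the segment $[y,y']$ that lie in $O$.

We claim that for every compact $K\subset O$ there are $n$ and $c>0$ with
\begin{equation}\label{e:global}
P^n(y,B)\ge c\,m(B\cap K)\qquad\text{for all }y\in K\text{ and all Borel sets }B.
\end{equation}
Enlarging $K$ inside $O$, we may assume that it is connected. Cover it by balls $D_1,\dots,D_\ell$ from Lemma~\ref{l:local}, each of which meets $K$. Suppose that $D_i\cap D_j\ne\emptyset$, where $i=j$ is allowed. If a measure $\mu$ dominates a positive multiple of $m|_{D_i}$, then by \eqref{e:local} the measure $\mu P^{2d}$ dominates a positive multiple of $m|_{D_j}$. Any two of the balls are joined by a sequence of $\ell$ balls in which neighbors intersect. Therefore $P^{2d\ell}(y,\cdot)\ge c'm|_{D_j}$ for all $y\in K$ and all $j$, with some $c'>0$. Averaging over $j$ proves \eqref{e:global}.

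Let $O'$ be the set of those $x$ for which $P^n(x,Z_h)=0$ for all $n\ge0$. This subset of $O$ is absorbing, and $\pi(O')=1$ because $\pi$ is invariant and $\pi(Z_h)=0$. If $Z_h=\emptyset$, then $O'=\R^d$. Given $x\in O'$ and a set $B$ with $m(B)>0$, apply \eqref{e:global} to the union of $\{x\}$ and a compact subset of $B\cap O$ of positive measure. This shows that the chain restricted to $O'$ is $m$-irreducible. It is also aperiodic. Indeed, for $x_0\in B_0$ and $x_1\in B_1$ in two classes of a cycle, the measures $P^n(x_0,\cdot)$ and $P^n(x_1,\cdot)$ would be mutually singular for every $n$. This contradicts \eqref{e:global} for a compact set of positive measure that contains both points.

It follows that \eqref{e:tv} holds for $\pi$-almost every $x$. In particular, the stationary chain is ergodic. The event $\Lambda$ in \eqref{e:lln} is invariant under the shift, and it has probability one for the stationary chain by Birkhoff's theorem. Thus, at every $x$ where \eqref{e:tv} holds,
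\[
\PP_x(\Lambda)=\int\PP_y(\Lambda)\,P^n(x,dy)\longrightarrow\int\PP_y(\Lambda)\,\pi(dy)=1 .
\]
So \eqref{e:tv} implies \eqref{e:lln}, and (a) is proved.

Assume now that $Z_h=\emptyset$. We have already shown irreducibility and aperiodicity, and compact sets are small by \eqref{e:global}. Cover $\R^d$ by a sequence of balls $D_k$ from Lemma~\ref{l:local}, with constants $c_k$. As in \cite{ktk}, the kernel
\[
T(y,B)=\sum_{k\ge1}2^{-k}c_k\one_{D_k}(y)\,m(B\cap D_k)\le P^{2d}(y,B)
\]
shows that we have a $T$-chain. Under (V), convergence from every point follows from the second result quoted above.

Finally, let $U$ be analytic and fix any $x$. The map $G(x,\cdot)$ is analytic and has rank $d$ at one point, hence at almost every point. So the preimage of a null set under this map is null. At each position the probability of acceptance is positive, and therefore the time $\tau$ of the $2d$-th acceptance is almost surely finite. The momentum that is eventually accepted at a position $y$ has a law proportional to $\alpha(y,p)\gamma(dp)$. Thus the first $2d$ accepted momenta have a joint density, and the law of $X_\tau$ is absolutely continuous. Consequently \eqref{e:tv} holds almost surely at the point $X_\tau$. By the strong Markov property and dominated convergence it holds at $x$.
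\end{proof}

\begin{remark}\label{r:unadjusted}
The proofs of \eqref{e:local} and \eqref{e:global} use only that $\alpha$ is continuous and positive. They therefore apply to the unadjusted algorithm, in which $\alpha\equiv1$ and the invariant measure is not known in advance. If $Z_h=\emptyset$ and (V) holds, then that chain has a unique invariant probability measure and converges to it in total variation from every point.
\end{remark}

\section{Proof of Theorem~\ref{th:rare}}\label{s:proof}

Let $U\in C^{r+1}$ with $r\ge1$. The idea is that the action is constant along a focused line of momenta, while its derivative in $h$ grows quadratically along this line by \eqref{e:coercive}. A displacement of the end points changes the action only by terms that are linear in the momenta, so it cannot compensate for a change of $h$.

For a nonempty set $I\subset\{1,\dots,d\}$ consider the affine space
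\[
\Xi_I=\{\xi\in\R^d:\ \xi_i=1\text{ for }i=\min I,\ \ \xi_j=0\text{ for the other }j\in I\},
\]
and let $W_I=\R^d\times\Xi_I\times(0,\infty)$. For $p\in\mathbb Q^d$, $s\in\{1,2,\dots\}$ and $z=(x,\xi,h)\in W_I$ define
\[
u_{p,s}(z)=Q(x,p+s\xi,h)-Q(x,p,h),\qquad \sigma_s(z)=S(x,s\xi,h)-S(x,0,h).
\]
Let $\mathcal G_I$ consist of all the functions $\sigma_s$ and all the coordinates of the maps $u_{p,s}$. This is a countable family of real $C^r$ functions on $W_I$.

\begin{lemma}\label{l:kernel}
Let $x\in Z_h$. There are $I$ and $\xi\in\Xi_I$ such that all functions in $\mathcal G_I$ vanish at $z=(x,\xi,h)$ and the space
\[
Y=\bigcap_{f\in\mathcal G_I}\ker df(z)\subset T_zW_I
\]
has the following properties: $\dot h=0$ for every $(\dot x,\dot\xi,\dot h)\in Y$, and $\dim Y\le d$.
\end{lemma}

\begin{proof}
Choose $I$ so that the projection onto the coordinates in $I$ is an isomorphism of $N(x,h)$ onto $\R^I$. Let $\xi$ be the unique element of $N(x,h)\cap\Xi_I$. Then $u_{p,s}(z)=0$ by the definition of $N(x,h)$, and $\sigma_s(z)=0$ by Lemma~\ref{l:action}(iii).

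Take $(\dot x,\dot\xi,\dot h)\in Y$. Denote by $Q_s,R_s,S_s,E_s$ the functions $Q,R,S,E$ evaluated at $(x,s\xi,h)$, regarded as functions of $z$. A dot will denote the derivative along the chosen vector. By \eqref{e:dS},
\[
\dot S_s=R_s\cdot\dot Q_s-s\,\xi\cdot\dot x-E_s\dot h,\qquad s=0,1,2,\dots
\]
The vector lies in the kernels of $du_{0,s}$ and $d\sigma_s$, so that $\dot Q_s=\dot Q_0$ and $\dot S_s=\dot S_0$. Subtracting the equation for $s=0$ we get
\[
(E_s-E_0)\,\dot h=(R_s-R_0)\cdot\dot Q_0-s\,\xi\cdot\dot x .
\]
As $s\to\infty$, the right-hand side is $O(s+|R_s|)$. On the other hand, \eqref{e:coercive} gives $(E_s-E_0)/(s+|R_s|)\to\infty$. Hence $\dot h=0$.

Suppose that also $\dot x=0$. The equation $du_{p,1}=0$ then reads
\[
\partial_pQ(x,p+\xi,h)\,\dot\xi=0 .
\]
It holds for all rational $p$, and so by continuity $\dot\xi\in N(x,h)$. But $\dot\xi$ is tangent to $\Xi_I$, so its coordinates in $I$ vanish. By the choice of $I$ we conclude that $\dot\xi=0$. Thus the linear map $(\dot x,\dot\xi,\dot h)\mapsto\dot x$ is injective on $Y$, and $\dim Y\le d$.
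\end{proof}

\begin{lemma}\label{l:manifolds}
There are countably many $C^r$ submanifolds $M_j$ of $\R^d\times\R^d\times(0,\infty)$, each of dimension at most $d$, with the following property. Whenever $x\in Z_h$, there are $j$ and $\xi$ such that $(x,\xi,h)$ belongs to $M_j$ and is a critical point of the last coordinate restricted to $M_j$. If $U$ is analytic, then so are the manifolds $M_j$.
\end{lemma}

\begin{proof}
For a finite family $\mathcal F\subset\mathcal G_I$ let $M_{I,\mathcal F}$ be the set of points of $W_I$ at which the functions in $\mathcal F$ vanish and have linearly independent differentials. By the implicit function theorem it is either empty or a submanifold of codimension $|\mathcal F|$ in $W_I$, with the regularity of these functions. There are countably many such sets, and we keep those of dimension at most $d$.

Given $x\in Z_h$, take $I$, $z$ and $Y$ from Lemma~\ref{l:kernel}. Choose $\mathcal F$ so that the differentials $df(z)$, $f\in\mathcal F$, form a basis of the span of all $df(z)$, $f\in\mathcal G_I$. Then $z\in M_{I,\mathcal F}$, and the tangent space of this manifold at $z$ is $Y$. Lemma~\ref{l:kernel} shows that the manifold has dimension at most $d$ and that $z$ is a critical point.
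\end{proof}

We now apply three classical facts. Let $\varphi$ be a real $C^1$ function on a $C^1$ submanifold $M$ of a Euclidean space, let $k=\dim M\ge1$, and let $\Sigma$ be the set of critical points of $\varphi$.
\begin{enumerate}[(1)]
\item We have $\Hm^{k-1}(\Sigma\cap\varphi^{-1}(t))=0$ for almost every $t$. This is the coarea formula \cite[Theorem 3.2.22]{federer} applied to the set $\Sigma$, on which the gradient vanishes.
\item If $M$ and $\varphi$ are of class $C^k$, then $\varphi(\Sigma)$ has Lebesgue measure zero \cite{sard}.
\item If $M$ and $\varphi$ are real analytic, then $\varphi(\Sigma)$ is countable \cite{soucek}.
\end{enumerate}

We take as $\varphi$ the last coordinate on $M_j$ and denote its critical set by $\Sigma_j$. Manifolds of dimension zero are countable, so they account for only countably many values of $h$ and can be ignored. By Lemma~\ref{l:manifolds}, the set $Z_h$ is contained in the union over $j$ of the projections of $\Sigma_j\cap\varphi^{-1}(h)$ onto the variable $x$.

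Since $\dim M_j\le d$, fact (1) shows that for almost every $h$ all the sets $\Sigma_j\cap\varphi^{-1}(h)$ are $\Hm^{d-1}$-null. A projection does not increase Hausdorff measure, and (a) follows. If $U\in C^{d+1}$, then the manifolds are of class $C^d$, and fact (2) gives (b). If $U$ is analytic, then fact (3) gives the first statement in (c).

Finally, for a splitting scheme and a definable $U$, the map $Q$ is definable. So is the set
\[
\{h>0:\ \exists x\ \exists\xi\ne0\ \forall p\ \forall s\quad Q(x,p+s\xi,h)=Q(x,p,h)\}=\{h>0: Z_h\ne\emptyset\}.
\]
By o-minimality this set is a finite union of points and intervals. It is countable, hence finite. This completes the proof. \qed

\section{Discussion}

We have shown that HMC with fixed parameters converges for every positive $C^2$ target density, unless the step size belongs to a null set. In particular, one random choice of $h$ from a distribution with a density, made before the run, gives an ergodic algorithm with probability one. The examples of Section~\ref{s:basic} show that an exceptional set is needed, and that it is needed for non-Gaussian strongly log-concave targets as well.

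The proofs in \cite{cances,dms,dgksv} connect two positions by a single trajectory, or invert the map from the momentum to the proposal. This is where their global assumptions on $U$ enter. The $T$-process approach of \cite{ktk} asks only for a local condition on a composition of several moves. For HMC, reversibility and the symplectic structure reduce that condition to the absence of a common kernel, $N(x,h)=\{0\}$. Irreducibility then comes from the connectedness of the set of nonresonant points.

Our results are qualitative. Close to a resonant step size the chain may mix very slowly, so there are still good practical reasons to randomize the trajectory length. For $U\in C^{d+1}$ and almost every $h$ all compact sets are small, so a geometric drift condition towards a compact set is all that is needed for geometric ergodicity \cite[Chapter 15]{meyn}. We have not studied when such a condition holds. It is known to fail for the leapfrog scheme when the tails are very light \cite{livingstone}.

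Two questions remain. We do not know whether the exceptional set for the leapfrog scheme is countable for every $U\in C^2$. We also do not know whether, for a smooth but nonanalytic $U$ and almost every $h$, convergence holds from every starting point without condition (V).

\begin{thebibliography}{99}

\bibitem{benaim}
M.~Bena\"im, S.~Le Borgne, F.~Malrieu, and P.-A.~Zitt, \emph{Qualitative properties of certain piecewise deterministic Markov processes}, Ann. Inst. Henri Poincar\'e Probab. Stat., 51 (2015), pp.~1040--1075.

\bibitem{bez}
N.~Bou-Rabee, A.~Eberle, and R.~Zimmer, \emph{Coupling and convergence for Hamiltonian Monte Carlo}, Ann. Appl. Probab., 30 (2020), pp.~1209--1250.

\bibitem{randomized}
N.~Bou-Rabee and J.~M. Sanz-Serna, \emph{Randomized Hamiltonian Monte Carlo}, Ann. Appl. Probab., 27 (2017), pp.~2159--2194.

\bibitem{acta}
N.~Bou-Rabee and J.~M. Sanz-Serna, \emph{Geometric integrators and the Hamiltonian Monte Carlo method}, Acta Numer., 27 (2018), pp.~113--206.

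\bibitem{cances}
E.~Canc\`es, F.~Legoll, and G.~Stoltz, \emph{Theoretical and numerical comparison of some sampling methods for molecular dynamics}, M2AN Math. Model. Numer. Anal., 41 (2007), pp.~351--389.

\bibitem{duane}
S.~Duane, A.~D. Kennedy, B.~J. Pendleton, and D.~Roweth, \emph{Hybrid Monte Carlo}, Phys. Lett. B, 195 (1987), pp.~216--222.

\bibitem{dgksv}
A.~Durmus, S.~Gruffaz, M.~Kailas, E.~Saksman, and M.~Vihola, \emph{On the convergence of dynamic implementations of Hamiltonian Monte Carlo and No U-Turn Samplers}, arXiv:2307.03460 (2023).

\bibitem{dms}
A.~Durmus, \'E.~Moulines, and E.~Saksman, \emph{Irreducibility and geometric ergodicity of Hamiltonian Monte Carlo}, Ann. Statist., 48 (2020), pp.~3545--3564.

\bibitem{federer}
H.~Federer, \emph{Geometric Measure Theory}, Springer, New York, 1969.

\bibitem{ktk}
P.~Klimasara and M.~Tyran-Kami\'nska, \emph{A model of seasonal savanna dynamics}, arXiv:2211.05859 (2022).

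\bibitem{livingstone}
S.~Livingstone, M.~Betancourt, S.~Byrne, and M.~Girolami, \emph{On the geometric ergodicity of Hamiltonian Monte Carlo}, Bernoulli, 25 (2019), pp.~3109--3138.

\bibitem{lyness}
R.~C. Lyness, \emph{Note 1581. Cycles}, Math. Gaz., 26 (1942), p.~62.

\bibitem{mackenzie}
P.~B. Mackenzie, \emph{An improved hybrid Monte Carlo method}, Phys. Lett. B, 226 (1989), pp.~369--371.

\bibitem{marsden}
J.~E. Marsden and M.~West, \emph{Discrete mechanics and variational integrators}, Acta Numer., 10 (2001), pp.~357--514.

\bibitem{meyn}
S.~Meyn and R.~L. Tweedie, \emph{Markov Chains and Stochastic Stability}, 2nd ed., Cambridge University Press, Cambridge, 2009.

\bibitem{neal}
R.~M. Neal, \emph{MCMC using Hamiltonian dynamics}, in Handbook of Markov Chain Monte Carlo, CRC Press, Boca Raton, 2011, pp.~113--162.

\bibitem{sard}
A.~Sard, \emph{The measure of the critical values of differentiable maps}, Bull. Amer. Math. Soc., 48 (1942), pp.~883--890.

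\bibitem{soucek}
J.~Sou\v{c}ek and V.~Sou\v{c}ek, \emph{Morse--Sard theorem for real-analytic functions}, Comment. Math. Univ. Carolinae, 13 (1972), pp.~45--51.

\bibitem{tierney}
L.~Tierney, \emph{Markov chains for exploring posterior distributions}, Ann. Statist., 22 (1994), pp.~1701--1762.

\bibitem{wilkie}
A.~J. Wilkie, \emph{Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function}, J. Amer. Math. Soc., 9 (1996), pp.~1051--1094.

\end{thebibliography}

\end{document}
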